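\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\bq}{\mathbf q}
\newcommand{\Br}{\widehat{\mathrm{Br}}}
\newcommand{\Gm}{\widehat{\mathbb G}_m}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Spec}{Spec}

\title{On lifting the Hasse invariants of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use theta series of even unimodular lattices to construct formal group
laws over rings of integral orthogonal modular forms. For K3 surfaces of
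degree $2d$ and primes $p\nmid 2d$, we show that the formal Brauer group is
given by such a law, and that all its Hasse invariants lift to holomorphic
modular forms, if and only if $p\geq 13$.
\end{abstract}

\section{Introduction}

For $p\geq5$, the Hasse invariant of elliptic curves is the reduction of the
Eisenstein series $E_{p-1}$. More is true: the function $\wp^{-1/2}$ is a
coordinate on the formal group of an elliptic curve, and in this coordinate
the group law has coefficients in
$$\Z[\tfrac16][E_4,E_6].$$
Such laws are the source of elliptic genera.

A K3 surface also has a one-dimensional formal group, its formal Brauer
group \cite{AM}. In characteristic $p$ its height is one of
$1,\dots,10,\infty$. On the moduli space, the locus of height $>h$ is cut
out in the locus of height $\geq h$ by a Hasse invariant $H_h$ of weight
$p^h-1$, see \cite{GK,Og}. Over $\C$ the moduli space carries the modular
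forms for an orthogonal group of signature $(2,19)$. This raises two
questions. Are the $H_h$ reductions of such modular forms? Is there a formal
group law over the ring of these forms which gives the formal Brauer group,
and with it a K3 analogue of an elliptic genus?

We answer both questions for every degree $2d$ and every prime $p\nmid 2d$.
\emph{Both answers are affirmative for $p\geq13$ and negative for $p\leq 11$}
(Theorem \ref{K3}). The law is explicit over each $\Z_p$, and these laws can
be combined into a single one over $\Z[1/2310]$. The construction works for
all even lattices of signature $(2,r+2)$ which split two hyperbolic planes.
It succeeds for $p\geq\frac r2+10$, and no such construction is possible for
$p<\frac r2+1$ (Theorem \ref{main}). We prove the geometric interpretation
only for K3 surfaces.

Forms of weight $p-1$ which are congruent to $1$ mod $p$ were obtained from
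theta series by B\"ocherer and Nagaoka \cite{BN} in the Siegel case, and by
Hentschel and Nebe \cite{HN} in the Hermitian case. These results concern the
first Hasse invariant. For Hasse invariants on smaller strata of Shimura
varieties, ampleness is used to lift sufficiently high \emph{powers}, as in
\cite{GoK}. Vanishing theorems give a non-constructive approach to lifting
when $p$ and the weight are large, see \cite{LS}; they require $p$ to be at
least the dimension, which is $19$ here. Stienstra \cite{St} wrote down
formal Brauer groups of complete intersections, with coefficients depending
on the defining equations. In topology, cohomology theories of height
greater than two have been attached to K3 surfaces \cite{Sz} and to unitary
Shimura varieties \cite{BL}, and genera with values in automorphic forms were
constructed in some cases of height three \cite{BT}. We do not know of an
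earlier genus with values in the modular forms attached to K3 surfaces.

Our coordinate is the exponential of a generating series of additive lifts.
Its integrality comes from a product expansion, as for the Weierstrass
$\sigma$-function and for Borcherds products \cite{Bo}. Reading off
integrality at a cusp, where the formal group is multiplicative, is the
method of Katz \cite{Ka}; compare also \cite{AHR}. The new difficulty is that
orthogonal modular forms of small positive weight do not exist. We avoid all
weights below $p-1$ by averaging over the $(p-1)$-st roots of unity in
$\Z_p$. The last section gives the first terms for $p=13$.

\section{Preliminaries}

\subsection{Orthogonal modular forms}\label{forms}

Let $K$ be an even positive definite lattice of rank $r\geq1$, with dual
$K^\vee$ and quadratic form $Q(\ell)=\frac12(\ell,\ell)$. Put
$L=U\oplus U\oplus K(-1)$, where $U$ is the hyperbolic plane. Let
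$\Gamma=\widetilde{\mathrm O}^+(L)$ be the group of isometries which act
trivially on $L^\vee/L$ and preserve each component of the period domain. All
modular forms will be holomorphic, of even weight and with trivial character.
We refer to \cite{Gr,CG} for the facts recalled here.

In the tube domain coordinates $(\tau,\mathfrak z,\tau')$, with
$\mathfrak z\in K\otimes\C$, a modular form of weight $k$ for $\Gamma$ has an
expansion
$$
F=\sum_{\nu\in C}a(\nu)\,\bq^\nu,\qquad
\bq^{(n,\ell,m)}=e^{2\pi i(n\tau+(\ell,\mathfrak z)+m\tau')},
$$
over the monoid
$$
C=\{(n,\ell,m)\in\Z\times K^\vee\times\Z\mid n,m\geq0,\ Q(\ell)\leq nm\}.
$$
Only finitely many elements of $C$ have a given degree $n+m$. Hence the
formal series of this shape over a ring $\Lambda$ form a ring
$\Lambda[[C]]$. We have
\begin{equation}\label{sym}
a(n,\ell,m)=a(m,\ell,n).
\end{equation}
The coefficient $\phi_m$ of $e^{2\pi im\tau'}$ is a Jacobi form of weight $k$
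and index $K(m)$ if $m>0$, and $\phi_0$ is a modular form for
$\mathrm{SL}_2(\Z)$. A nonconstant $F$ has weight at least $r/2$.

\subsection{Integrality}\label{integrality}

Let $M_k$ be the $\Z$-module of forms of weight $k$ with integral Fourier
coefficients. It is free of finite rank, because a form is determined by
finitely many coefficients. We put $M_k(\Lambda)=M_k\otimes\Lambda$. By
definition the map $M_k/pM_k\to\F_p[[C]]$ is injective. Therefore an element
of $M_k(\Q_p)$ lies in $M_k(\Z_p)$ if and only if its expansion lies in
$\Z_p[[C]]$. The same holds for $\Q$ and its subrings. We identify forms with
their expansions.

In the same way $J_k$ denotes the module of holomorphic Jacobi forms
$$
\phi=\sum_{n\geq Q(\ell)}c(n,\ell)\,q^ne^{2\pi i(\ell,\mathfrak z)},
\qquad q=e^{2\pi i\tau},
$$
of weight $k$ and index $K$ with integral coefficients, and
$J_k(\Lambda)=J_k\otimes\Lambda$. We call $c(0,0)$ the constant term.

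\subsection{Theta series and the additive lift}

We need Gritsenko's lift. As usual $B_k$ is the $k$-th Bernoulli number.

\begin{Prop}[\cite{Gr}, see also \cite{CG}]\label{lift}
Let $k\geq4$ be even and let $\phi$ be a holomorphic Jacobi form of weight
$k$ and index $K$. Then
$$
\Lift(\phi)=-\frac{B_k}{2k}\,c(0,0)+
\sum_{0\neq\nu=(n,\ell,m)\in C}c(nm,\ell)\sum_{e\geq1}e^{k-1}\bq^{e\nu}
$$
is a modular form of weight $k$ for $\Gamma$.
\end{Prop}

By linearity we obtain a map $J_k(\Q_p)\to M_k(\Q_p)$. Its input will come
from theta series.

\begin{Lem}\label{theta}
Suppose that $K$ embeds in an even unimodular positive definite lattice of
rank $8j$. Then $J_k$ contains a form with constant term $1$ for $k=4j$ and
for all even $k\geq4j+4$. Such an embedding exists whenever $8j\geq r+3$.
\end{Lem}

\begin{proof}
If $K\subset K'$ is the embedding, then
$$
\vartheta(\tau,\mathfrak z)=\sum_{v\in K'}q^{Q(v)}e^{2\pi i(v,\mathfrak z)}
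\qquad(\mathfrak z\in K\otimes\C)
$$
lies in $J_{4j}$ and has constant term $1$. For the other weights we multiply
it by monomials in $E_4$ and $E_6$.

If $8j\geq r+3$, then $K\otimes\Q$ embeds in $E_8^{\,j}\otimes\Q$ by the
Hasse--Minkowski theorem. The image of $K$ is contained in a maximal even
lattice on this space. All maximal lattices lie in one genus
\cite[91:2]{OM}, so this lattice is unimodular.
\end{proof}

\subsection{K3 surfaces}\label{K3prel}

Here $K=E_8\oplus E_8\oplus\langle2d\rangle$ and $p\nmid2d$. Let $W$ be the
ring of Witt vectors of $\overline\F_p$, and fix an embedding
$W[1/p]\subset\C$. Let $\cM$ be the moduli stack over $W$ of primitively
polarized K3 surfaces of degree $2d$, and let $\lambda$ be the line bundle of
$2$-forms of the universal surface. The stack $\cM$ is smooth over $W$. Its
special fibre is irreducible \cite{MP1} and generically ordinary
\cite{GK,Og}.

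The formal Brauer group $\Br$ of the universal surface is a smooth
one-dimensional formal group over $\cM$ with Lie algebra $\lambda^{-1}$, see
\cite{AM}. Let $\cM^{(1)}$ be the special fibre. Inductively, multiplication
by $p$ over $\cM^{(h)}$ has the form $H_hT^{p^h}+\cdots$ in a local coordinate
$T$. This defines
$$H_h\in H^0(\cM^{(h)},\lambda^{p^h-1}),$$
and $\cM^{(h+1)}$ is the zero scheme of $H_h$.

The period map turns a modular form of weight $k$ into a section of
$\lambda^k$ on $\cM_\C$. This identification involves a scaling of the
$2$-form, and we are free to multiply it by $c^k$ for a constant $c\neq0$.

The period map extends to an \'etale map from a finite \'etale cover of $\cM$
to the integral canonical model of the orthogonal Shimura variety, with image
dense in the special fibre \cite[\S5]{MP1}. After adding a neat level prime
to $p$, this model has smooth toroidal compactifications. The completed local
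ring at a zero-dimensional stratum over our cusp is
$$A=W[[q_1,\dots,q_{19}]]\supset W[[C]],\qquad q_j=e^{2\pi i z_j},$$
where the $z_j$ are rational linear coordinates on the tube domain.
Restriction to this completion is Fourier expansion. For these results see
\cite{MP2} and \cite[\S\S4, 8]{HM}.

Let $R$ be the completion of the strict henselization of the discrete
valuation ring $A_{(p)}$. We use the quoted results in the following form.

\begin{Prop}[$q$-expansion principle]\label{qexp}
For a suitable scaling, the forms in $M_k$ are defined over $W[1/p]$. Fourier
expansion gives a morphism $\Spec R\to\cM$ which sends the closed point to
the generic point of the special fibre. The corresponding K3 surface $S/R$
carries a nonzero $\omega_q\in H^0(S,\Omega^2_{S/R})[1/p]$ such that the value
at $S$ of a modular form $F$ of weight $k$, defined over $W[1/p]$, is
$$\Big(\sum_\nu a(\nu)\bq^\nu\Big)\,\omega_q^k.$$
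\end{Prop}

The derivations $\theta_j=q_j\,\partial/\partial q_j$ extend to $R$, and act
on $H^2_{\mathrm{dR}}(S/R)$ through the Gauss--Manin connection $\nabla$. We
have
\begin{equation}\label{PF}
\nabla_{\theta_j}^3\,\omega_q=0\qquad(1\leq j\leq19).
\end{equation}
Indeed, on the tube domain the $2$-form used for Fourier expansion has, in a
flat frame, coordinates which are polynomials of degree at most two in the
$z_j$. Both $\omega_q$ and $\nabla$ are defined over an algebraic extension
of the differential field generated by the expansions of modular forms. So
this analytic identity also holds over $R[1/p]$.

\section{Modular coordinates}

In this section $K$ is arbitrary. The formal variables $z$ and $t$ are always
related by
$$z=\log(1+t).$$

\subsection{Some generalities}

\begin{Def}
Let $\Lambda$ be $\Z_p$ or a subring of $\Q$. A \emph{modular coordinate}
over $\Lambda$ is a series
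$$
x(z)=z+\sum_{k\geq2\ \mathrm{even}}x_kz^{k+1},\qquad
x_k\in M_k(\Lambda\otimes\Q),
$$
such that $\xi(t):=x(\log(1+t))$ lies in $\Lambda[[C]][[t]]$.
\end{Def}

\begin{Prop}\label{law}
If $x$ is a modular coordinate over $\Lambda$, then
$$\mathcal F_x(X,Y)=x\big(x^{-1}(X)+x^{-1}(Y)\big)$$
is a formal group law in which the coefficient of $X^aY^b$ lies in
$M_{a+b-1}(\Lambda)$.
\end{Prop}

\begin{proof}
By homogeneity this coefficient lies in $M_{a+b-1}(\Lambda\otimes\Q)$; it is
zero if the weight is odd. The law $\mathcal F_x$ is the conjugate of
$X+Y+XY$ by $\xi=t+\cdots$. Hence the expansion of the coefficient lies in
$\Lambda[[C]]$, and \S\ref{integrality} applies.
\end{proof}

We write $V_h\in M_{p^h-1}(\Lambda)$ for the coefficient of $X^{p^h}$ in the
series $x(p\,x^{-1}(X))$, which is multiplication by $p$ in $\mathcal F_x$.
Modulo $p$ the expansion of this series is $\xi(\xi^{-1}(X)^p)$, so
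\begin{equation}\label{V1}
V_1\equiv1\pmod p.
\end{equation}

\subsection{The construction}

\begin{Thm}\label{main}
Let $p\geq5$ be a prime.
\begin{itemize}
\item[(i)] If $J_{p-1}(\Z_p)$ contains a form with constant term $1$, then
there is a modular coordinate over $\Z_p$.
\item[(ii)] The assumption in (i) holds if $p\geq\frac r2+10$. For
$K=E_8\oplus E_8\oplus\langle2d\rangle$ it holds for all $p\geq13$.
\item[(iii)] If $p<\frac r2+1$, there is no modular coordinate over $\Z_p$.
\end{itemize}
\end{Thm}

The proof rests on two lemmas. The first concerns elliptic modular forms.

\begin{Lem}\label{Phi}
For $p\geq5$ there is a series
$$\Phi=\sum_{k\geq p-1\ \mathrm{even}}f_k\,\frac{z^k}{k!}\ \in\ \Z_p[[q]][[t]]$$
in which $f_k$ is a $\Q_p$-linear combination of monomials in $E_4,E_6$ of
weight $k-p+1$. The constant term of $f_k$ is $1$ if $(p-1)\mid k$, and $0$
otherwise.
\end{Lem}

\begin{proof}
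Let $\mu\subset\Z_p^\times$ be the group of $(p-1)$-st roots of unity. The
required value of $\Phi$ at $q=0$ is
$$
\Phi_0=\sum_{k>0,\ (p-1)\mid k}\frac{z^k}{k!}
=\frac1{p-1}\sum_{\varepsilon\in\mu}(1+t)^\varepsilon-1\ \in\ \Z_p[[t]].
$$
With $u=1+t$ and $G_k=-\frac{B_k}{2k}+\sum_{n\geq1}\sigma_{k-1}(n)q^n$, the
normalized Weierstrass function has the two expansions
\begin{align*}
\wp&=\frac1{z^2}+2\sum_{k\geq4\ \mathrm{even}}G_k\frac{z^{k-2}}{(k-2)!}\\
&=\frac1{12}+\frac{u}{t^2}+\sum_{n\geq1}q^n\sum_{e\mid n}e\,(u^e+u^{-e}-2).
\end{align*}
Put $y=\wp^{-1/2}=z+O(z^5)$. By the first expansion, $y$ is odd in $z$ and
its coefficient at $z^{k+1}$ is a modular form of weight $k$ over $\Q$. By
the second,
$$y\in t+t^2\,\Z[\tfrac16][[q]][[t]].$$

Let $y_0$ be the value of $y$ at $q=0$. Then $\Z_p[[t]]=\Z_p[[y_0]]$, and so
$$\Phi_0=\sum_j\gamma_j\,y_0^j,\qquad\gamma_j\in\Z_p.$$
Only even $j\geq p-1$ occur. Moreover $\gamma_{p+1}=0$, because both
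$(p-1)!\,\Phi_0$ and $y_0^{p-1}$ are equal to $z^{p-1}+O(z^{p+3})$. Hence for
each $j$ which occurs we can choose a monomial $g_j$ in $E_4,E_6$ of weight
$j-p+1$. The series
$$\Phi=\sum_j\gamma_j\,g_j\,y^j$$
lies in $\Z_p[[q]][[t]]$ and equals $\Phi_0$ at $q=0$. Its coefficient at
$z^k$ has weight $(j-p+1)+(k-j)=k-p+1$.
\end{proof}

The second lemma is an instance of Dwork's integrality criterion.

\begin{Lem}\label{exp}
For $\psi\in t\,\Z_p[[t]]$ we have
$$
P_\psi(t,X):=\exp\Big(\sum_{e\geq1}\psi\big((1+t)^e-1\big)\frac{X^e}{e}\Big)
\ \in\ 1+tX\,\Z_p[[t,X]].
$$
\end{Lem}

\begin{proof}
Clearly $P_\psi\in1+tX\,\Q_p[[t,X]]$. Modulo $t^N$ it depends only on $\psi$
modulo $t^N$. Write $\psi\equiv\sum_{0\leq a<N}c_a(1+t)^a$ with $c_a\in\Z_p$.
Then
$$P_\psi\equiv\prod_{0\leq a<N}\big(1-(1+t)^aX\big)^{-c_a}\pmod{t^N},$$
and the binomial series on the right have coefficients in $\Z_p$.
\end{proof}

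\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\phi\in J_{p-1}(\Z_p)$ have constant term $1$. Then
$f_k\phi\in J_k(\Q_p)$, and we define
\begin{equation}\label{formula}
x(z)=z\,\exp\Big(-2\sum_{k\geq p-1\ \mathrm{even}}
\Lift(f_k\phi)\,\frac{z^k}{k!}\Big).
\end{equation}
This series is odd, and its coefficient at $z^{k+1}$ lies in $M_k(\Q_p)$. To
prove integrality we split the exponent into its constant and nonconstant
Fourier terms.

By Proposition \ref{lift} and Lemma \ref{Phi}, the constant part is
$$
\sum_{k>0,\ (p-1)\mid k}\frac{B_k}{k}\,\frac{z^k}{k!}
=\frac1{p-1}\sum_{\varepsilon\in\mu}
\log\frac{\exp(\varepsilon z)-1}{\varepsilon z}.
$$
Together with the factor $z$, it contributes
$$
\xi_0(t)=t\,\Big(\prod_{\varepsilon\in\mu}
\frac{(1+t)^\varepsilon-1}{\varepsilon t}\Big)^{1/(p-1)}.
$$
Each factor of the product lies in $1+t\,\Z_p[[t]]$, and $p-1$ is a unit.
Thus $\xi_0\in t+t^2\,\Z_p[[t]]$.

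For $0\neq\nu=(n,\ell,m)\in C$, let $\psi_\nu(t)$ be the coefficient of
$q^{nm}e^{2\pi i(\ell,\mathfrak z)}$ in $-2\Phi\phi$. It lies in
$t\,\Z_p[[t]]$. If $c_k(\cdot,\cdot)$ denotes the coefficients of $f_k\phi$,
then for $e\geq1$
$$
\frac1e\,\psi_\nu\big((1+t)^e-1\big)
=-2\sum_kc_k(nm,\ell)\,e^{k-1}\frac{z^k}{k!}.
$$
Comparing with Proposition \ref{lift}, we obtain
$$
x(\log(1+t))=\xi_0(t)\prod_{0\neq\nu\in C}P_{\psi_\nu}(t,\bq^\nu).
$$
Only finitely many factors contribute to a given power of $\bq$. By Lemma
\ref{exp} the product lies in $\Z_p[[C]][[t]]$, as required.

(ii) Choose $j$ with $r+3\leq8j\leq r+10$. If $p\geq\frac r2+10$, then
$p-1\geq4j+4$ and Lemma \ref{theta} applies. The lattice $E_8$ represents
every positive even integer, so $E_8\oplus E_8\oplus\langle2d\rangle$ embeds
in $E_8^{\,3}$. For this lattice Lemma \ref{theta} gives the weight $12$ and
all even weights $\geq16$. These include $p-1$ for all primes $p\geq13$.

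(iii) By (\ref{V1}), a modular coordinate gives a nonzero form of weight
$p-1$. Hence $p-1\geq r/2$.
\end{proof}

\begin{Rem}
In the analogous product for the Weierstrass $\sigma$-function, the role of
$\Phi_0$ is played by $\cosh z-1$. That choice would require orthogonal
modular forms of all small weights. Replacing the group $\{\pm1\}$ by $\mu$
removes the terms of weight less than $p-1$ and preserves the integrality of
$\xi_0$.
\end{Rem}

\subsection{A variant for all primes at once}

\begin{Cor}\label{global}
Let $N$ be a positive multiple of $6$ such that the assumption of Theorem
\ref{main}(i) holds for all $p\nmid N$. Then there is a modular coordinate
$x$ over $\Z[1/N]$. The Hirzebruch genus with characteristic series $z/x(z)$
sends every closed oriented manifold of dimension $4m$ to an element of
$M_{2m}(\Z[1/N])$. For $K=E_8\oplus E_8\oplus\langle2d\rangle$ one can take
$$N=2\cdot3\cdot5\cdot7\cdot11=2310.$$
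\end{Cor}

\begin{proof}
Choose a modular coordinate $x^{(p)}$ over $\Z_p$ for each $p\nmid N$. Let
$k\geq2$ be even, and suppose that the coefficients of weight less than $k$
are rational and independent of $p$. For $p>k+1$ the series $\exp(z)-1$ is
$p$-integral up to degree $k+1$, and therefore $x_k^{(p)}\in M_k(\Z_p)$.
Since $\Q/\Z=\bigoplus_p\Q_p/\Z_p$, there is $x_k\in M_k(\Q)$ with
$$g^{(p)}:=x_k-x_k^{(p)}\in M_k(\Z_p)\qquad\text{for all }p\nmid N.$$
We replace $x^{(p)}$ by $x^{(p)}+g^{(p)}\cdot(x^{(p)})^{k+1}$. This is again a
modular coordinate. It has the same lower coefficients, and its coefficient
of weight $k$ is $x_k$.

The integrality condition modulo a power of $t$ involves only finitely many
coefficients. The limit of this procedure is thus a series over $\Q$ which is
a modular coordinate over every $\Z_p$ with $p\nmid N$, and hence over
$\Z[1/N]$.

By Quillen's theorem \cite{Qu}, the values of the genus on stably complex
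manifolds are integral polynomials in the coefficients of $\mathcal F_x$.
Complex bordism surjects onto oriented bordism after inverting $2$. So the
second assertion follows from Proposition \ref{law}.
\end{proof}

\section{The formal Brauer group}

\subsection{The result}

We return to the notation of \S\ref{K3prel}. A section of $\lambda^k$ on
$\cM$ is called \emph{modular} if over $\C$ it comes from a modular form
which is holomorphic on the whole period domain. A \emph{coordinate} on $\Br$
is an isomorphism of pointed formal schemes from $\Br$ to the completion of
the line bundle $\lambda^{-1}$ along its zero section, which is the identity
on the Lie algebra. In such a coordinate the coefficients of the group law
are sections of powers of $\lambda$.

\begin{Thm}\label{K3}
Let $d\geq1$ and $p\nmid2d$. The following are equivalent:
\begin{itemize}
\item[(a)] $p\geq13$;
\item[(b)] $\Br$ has a coordinate in which all coefficients of the group law
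are modular;
\item[(c)] for every $h\geq1$, the Hasse invariant $H_h$ is the restriction to
$\cM^{(h)}$ of a modular section of $\lambda^{p^h-1}$;
\item[(d)] $H_1$ is the reduction of a modular section of $\lambda^{p-1}$.
\end{itemize}
More precisely, for a suitable scaling, every modular coordinate $x$ over
$\Z_p$ defines a coordinate on $\Br$ with group law $\mathcal F_x$, and $V_h$
restricts to $H_h$.
\end{Thm}

\begin{Cor}
Let $p\geq13$ and $p\nmid d$. The locus $\cM^{(h+1)}$ of height $>h$, with
its scheme structure, is defined in $\cM$ by
$$p=V_1=\dots=V_h=0,$$
where the $V_j$ are the modular forms of weight $p^j-1$ obtained from
(\ref{formula}). For $h=10$ these equations define the supersingular locus.
\end{Cor}

\subsection{The formal Brauer group at the cusp}

The reduction of $S$ is ordinary, and $R$ is complete with separably closed
residue field. Hence there is an isomorphism
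$$\alpha:\Gm\longrightarrow\Br_S$$
over $R$. We use the coordinate $t$ on $\Gm$ with group law $X+Y+XY$. Let
$\eta\in H^2(S,\mathcal O_S)$ be the image of $\partial/\partial t$ under the
tangent map of $\alpha$.

\begin{Prop}\label{constant}
The Serre duality pairing $\langle\eta,\omega_q\rangle\in R[1/p]^\times$ lies
in $W[1/p]^\times$.
\end{Prop}

This follows at once from the next two lemmas. The first is a case of the
principle that the logarithm of an Artin--Mazur formal group satisfies the
Picard--Fuchs equations up to congruences, see \cite{SPM}. We include the
argument.

\begin{Lem}
We have $\theta_j^3\langle\eta,\omega_q\rangle=0$ for all $j$.
\end{Lem}

\begin{proof}
Multiplying $\omega_q$ by a power of $p$, we may assume that it is integral.
Let $N$ be a power of $p$. The restriction of $\alpha$ to $R[t]/(t^{N+1})$ is
an element of
$$H^2\big(S,\ 1+t\,\mathcal O_S[t]/(t^{N+1})\big).$$
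This sheaf is a successive extension of copies of $\mathcal O_S$. So the
element is represented by a \v Cech $2$-cocycle $\beta$ for an affine open
cover. Let $b$ be the coefficient of $t^N$ in
$t\,\beta^{-1}\partial\beta/\partial t$. It is a $2$-cocycle with values in
$\mathcal O_S$.

After inverting $p$, taking logarithms of cocycles defines a homomorphism
from $\Br_S$ to its Lie algebra which is the identity on tangent spaces. It
is therefore the logarithm of this formal group, and the class of $\log\beta$
is $\eta\log(1+t)$. Since $N$ is odd and $H^2(S,\mathcal O_S)$ is torsion
free, the class of $b$ is $\eta$.

For any local derivation $D$ of $\mathcal O_S$, not necessarily $R$-linear,
$$
Db=N\cdot\big(\text{coefficient of $t^N$ in }\beta^{-1}D\beta\big)
\equiv0\pmod N.
$$
Applied to $R$-linear derivations, this shows that $b$ is closed modulo $N$.
So it defines a class $\tilde\eta\in H^2_{\mathrm{dR}}(S/R)/N$ which lifts
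$\eta$. Applied to local lifts of $\theta_j$, it shows that
$\nabla_{\theta_j}\tilde\eta=0$, by the \v Cech description of the
Gauss--Manin connection \cite{KO}. The cup product is horizontal, so
(\ref{PF}) gives
$$
\theta_j^3\langle\eta,\omega_q\rangle\equiv
\theta_j^3\langle\tilde\eta,\omega_q\rangle\equiv
\langle\tilde\eta,\nabla_{\theta_j}^3\omega_q\rangle\equiv0\pmod N.
$$
As $N$ is arbitrary, the lemma follows.
\end{proof}

\begin{Lem}
If $u\in R$ and $\theta_j^3u=0$ for all $j$, then $u\in W$.
\end{Lem}

\begin{proof}
The substitution $q_j\mapsto(1+T)q_j$ defines a homomorphism $A\to A[[T]]$
which is the identity modulo $T$. It extends through localization, \'etale
extension and completion to a homomorphism $\iota_j:R\to R[[T]]$. We have
$$\iota_j=\exp\big(\theta_j\log(1+T)\big).$$
Indeed, both sides are homomorphisms to $R[1/p][[T]]$ lifting the inclusion
of $R$. They agree on $A$, hence on the strict henselization, and their
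coefficients are $p$-adically continuous.

If $v\in R$ and $\theta_j^2v=0$, then $\iota_j(v)=v+\theta_j(v)\log(1+T)$.
The denominators of $\log(1+T)$ are unbounded, so $\theta_jv=0$. We apply this
first to $v=\theta_ju$ and then to $v=u$. It follows that $u$ is fixed by all
$\iota_j$.

Let $\kappa_0$ be the fraction field of
$\overline\F_p[[q_1,\dots,q_{19}]]$. The residue field $\kappa$ of $R$ is its
separable closure, and the $q_j$ form a $p$-basis of $\kappa$. An element of
$\kappa$ fixed by all $\iota_j$ is killed by all $\theta_j$, and so it is a
$p$-th power. Its $p$-th root is again fixed. Thus the residue $\bar u$ lies
in $\kappa^{p^m}$ for all $m$, and so do its conjugates over $\kappa_0$. The
coefficients of its minimal polynomial therefore lie in
$$
\bigcap_m\big(\kappa_0\cap\kappa^{p^m}\big)=\bigcap_m\kappa_0^{p^m}
=\overline\F_p .
$$
Hence $u=w+pu'$ with $w\in W$ and $u'\in R$, and $u'$ is again fixed by all
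$\iota_j$. Iterating, we get $u\in W$.
\end{proof}

\subsection{Proof of Theorem \ref{K3}}

By Proposition \ref{constant} we can change the scaling by a constant in
$W[1/p]^\times$ so that $\langle\eta,\omega_q\rangle=1$. Proposition
\ref{qexp} remains valid. Now $\omega_q$ generates $H^0(S,\Omega^2_{S/R})$,
and the corresponding invariant differential on $\Br_S$ is $dt/(1+t)$.

\medskip\noindent
(a)$\Rightarrow$(b). By Theorem \ref{main} there is a modular coordinate $x$
over $\Z_p$. Let $\Spec B\to\cM$ be \'etale, and small enough that $\lambda$
has a generator $\omega$ and $\Br$ has a parameter $T$ with $dT=\omega$ at the
origin. Let $z_\omega=T+\cdots\in B[1/p][[T]]$ be the logarithm. We write the
section $x_k$ as $x_k(\omega)\,\omega^k$ and put
$$
x_\omega=z_\omega+\sum_kx_k(\omega)\,z_\omega^{k+1}\ \in\ T+T^2B[1/p][[T]].
$$
As a function on the formal group over $B[1/p]$, this does not depend on $T$.
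For a unit $g$ we have $z_{g\omega}=gz_\omega$ and
$x_k(g\omega)=g^{-k}x_k(\omega)$, so $x_{g\omega}=gx_\omega$. Thus the
$x_\omega\otimes\omega^{-1}$ glue to a coordinate on $\Br$ over $\cM[1/p]$,
with group law $\mathcal F_x$.

It remains to show that the coefficients of $x_\omega$ lie in $B$. Since $B$
is normal, this can be checked at the generic points of $B/pB$. They all lie
over the unique generic point of $\cM^{(1)}$. So it is enough to check
integrality for the surface $S/R$, with any choice of generator and
parameter. We choose $\omega_q$ and $t$. Then $z_{\omega_q}=\log(1+t)$, and
Proposition \ref{qexp} gives
$$x_{\omega_q}=\xi(t)\in\Z_p[[C]][[t]]\subset R[[t]].$$
Hence $x$ defines a coordinate over $\cM$, and the coefficients of its group
law are modular.

\medskip\noindent
(b)$\Rightarrow$(c). In the given coordinate, the coefficient of $T^{p^h}$ in
multiplication by $p$ is a modular section. By definition it restricts to
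$H_h$ on $\cM^{(h)}$. For the coordinate just constructed this section is
$V_h$, which also proves the last assertion of the theorem.

\medskip\noindent
(c)$\Rightarrow$(d) is the case $h=1$.

\medskip\noindent
(d)$\Rightarrow$(a). Let $F$ lift $H_1$. We have
$(1+t)^p-1\equiv t^p\pmod p$, so the value of $H_1$ at the reduction of $S$ is
$\omega_q^{p-1}$. Thus the expansion of $F$ is congruent to $1$ mod $p$. In
particular $a(0,0,0)\neq0$, and $\phi_0$ is a nonzero form of weight $p-1$ for
$\mathrm{SL}_2(\Z)$. This excludes $p=3$.

For $p=5,7,11$ the form $\phi_0$ is a nonzero multiple of $E_{p-1}$. Hence
$a(1,0,0)\neq0$, and by (\ref{sym}) the Jacobi form $\phi_1$ has nonzero
constant term. We restrict its variable $\mathfrak z$ to
$(E_8\oplus E_8)\otimes\C$. The result is a nonzero Jacobi form whose index is
unimodular of rank $16$. By the theta decomposition, it is the theta series
of that lattice times a nonzero modular form of weight $p-9$ for
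$\mathrm{SL}_2(\Z)$. There is no such form of weight $-4$, $-2$ or $2$. This
completes the proof.
\qed

\section{The case $p=13$}

Choose $v\in E_8$ with $(v,v)=2d$. Let $\vartheta\in J_{12}$ be the theta
series attached to $E_8\oplus E_8\oplus\Z v\subset E_8^{\,3}$, and put
$$G=\Lift(\vartheta)=\frac{691}{65520}+\cdots.$$
All nonconstant coefficients of $G$ are integers.

In Lemma \ref{Phi} we have $f_{12}=1$. The forms
$f_{14},f_{16},\dots,f_{22}$ vanish, since they have constant term zero and
weight less than $12$. Formula (\ref{formula}) becomes
$$x(z)=z-\frac{2}{12!}\,G\,z^{13}+O(z^{25}),$$
and therefore
$$V_1=\frac{2\,(13-13^{13})}{12!}\,G.$$
As $65520=13\cdot5040$, we find
$$V_1\equiv\frac{2\cdot691}{12!\cdot5040}\equiv1\pmod{13},$$
in agreement with (\ref{V1}). For $13\nmid d$, a polarized K3 surface of
degree $2d$ in characteristic $13$ is thus ordinary exactly when the
reduction of $13\,G$ does not vanish at it.

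\begin{thebibliography}{99}

\bibitem{AHR} M.~Ando, M.~J.~Hopkins and C.~Rezk, Multiplicative orientations
of $KO$-theory and of the spectrum of topological modular forms, preprint
(2010).

\bibitem{AM} M.~Artin and B.~Mazur, Formal groups arising from algebraic
varieties, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem{BL} M.~Behrens and T.~Lawson, Topological automorphic forms, Mem.
Amer. Math. Soc. 204 (2010).

\bibitem{BN} S.~B\"ocherer and S.~Nagaoka, On mod $p$ properties of Siegel
modular forms, Math. Ann. 338 (2007).

\bibitem{BT} H.~von Bodecker and S.~Thyssen, Topological automorphic forms
via curves, preprint (2017).

\bibitem{Bo} R.~E.~Borcherds, Automorphic forms on $O_{s+2,2}(\mathbb R)$ and
infinite products, Invent. Math. 120 (1995).

\bibitem{CG} F.~Cl\'ery and V.~Gritsenko, Modular forms of orthogonal type
and Jacobi theta-series, Abh. Math. Semin. Univ. Hambg. 83 (2013).

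\bibitem{GK} G.~van der Geer and T.~Katsura, On a stratification of the
moduli of K3 surfaces, J. Eur. Math. Soc. 2 (2000).

\bibitem{GoK} W.~Goldring and J.-S.~Koskivirta, Strata Hasse invariants,
Hecke algebras and Galois representations, Invent. Math. 217 (2019).

\bibitem{Gr} V.~Gritsenko, Modular forms and moduli spaces of abelian and K3
surfaces, St. Petersburg Math. J. 6 (1995).

\bibitem{HN} M.~Hentschel and G.~Nebe, Hermitian modular forms congruent to
$1$ modulo $p$, Arch. Math. 92 (2009).

\bibitem{HM} B.~Howard and K.~Madapusi Pera, Arithmetic of Borcherds
products, Ast\'erisque 421 (2020).

\bibitem{Ka} N.~M.~Katz, Higher congruences between modular forms, Ann. of
Math. 101 (1975).

\bibitem{KO} N.~M.~Katz and T.~Oda, On the differentiation of De Rham
cohomology classes with respect to parameters, J. Math. Kyoto Univ. 8 (1968).

\bibitem{LS} K.-W.~Lan and J.~Suh, Liftability of mod $p$ cusp forms of
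parallel weights, Int. Math. Res. Not. (2011).

\bibitem{MP1} K.~Madapusi Pera, The Tate conjecture for K3 surfaces in odd
characteristic, Invent. Math. 201 (2015).

\bibitem{MP2} K.~Madapusi Pera, Toroidal compactifications of integral models
of Shimura varieties of Hodge type, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem{Og} A.~Ogus, Singularities of the height strata in the moduli of K3
surfaces, in: Moduli of Abelian Varieties, Progr. Math. 195, Birkh\"auser,
2001.

\bibitem{OM} O.~T.~O'Meara, Introduction to Quadratic Forms, Springer, 1963.

\bibitem{Qu} D.~Quillen, On the formal group laws of unoriented and complex
cobordism theory, Bull. Amer. Math. Soc. 75 (1969).

\bibitem{St} J.~Stienstra, Formal group laws arising from algebraic
varieties, Amer. J. Math. 109 (1987).

\bibitem{SPM} J.~Stienstra, M.~van der Put and B.~van der Marel, On $p$-adic
monodromy, Math. Z. 208 (1991).

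\bibitem{Sz} M.~Szymik, K3 spectra, Bull. Lond. Math. Soc. 42 (2010).

\end{thebibliography}

\end{document}
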